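\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathfrak{N}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{\bf Line Fields in Oriented Cobordism and the Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which oriented cobordism classes contain an $n$-manifold with $r$
independent tangent line fields. The answer is exact if $r\le n/2+10$, if
$r\ge n-1$, or if $4\nmid n$; otherwise it holds up to an odd multiple of the
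class. In particular, a class contains a manifold whose tangent bundle is a sum
of line bundles if and only if it has finite order. For all $n$ and $r$ we find
the exact power of $2$ that $r$ line fields force to divide the signature. In
contrast with vector fields, there are $4m$-manifolds of signature $2$ with $2m$
independent line fields.
\end{abstract}

\vspace{5mm}

{\bf 2020 AMS classification}: Primary 57R25, Secondary 57R75, 55S10, 55T15

\section*{Introduction}

Independent vector fields on a closed oriented manifold impose strong conditions
on its signature. Two fields make the signature divisible by $4$, and $r$ fields
make it divisible by a power of two of size about $2^{r/2}$. These theorems, due
to Mayer, Schwarzenberger, and Atiyah, are classical applications of index theory
\cite{May,At,AD}.

A weaker structure is a system of $r$ independent {\em line fields}, that is, a
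splitting
\begin{equation}\label{split}
TM=V\oplus L_1\oplus\dots\oplus L_r
\end{equation}
in which the line bundles $L_i$ need not be trivial. Such splittings were studied
by Massey and Szczarba \cite{MS}, who found cohomological obstructions and solved
the case $r=\dim M=4$. Grant and Schutte \cite{GS} call the largest possible $r$
the {\em projective span} of $M$. They pose its computation as the line field
problem and solve it for the Wall manifolds.

Up to unoriented cobordism the problem was settled in 1974. Stong \cite{St}
treated subbundles of the tangent bundle, and Iberkleid \cite{Ib} proved that a
manifold is cobordant to one whose tangent bundle is a sum of line bundles exactly
when its Euler characteristic is even. Unoriented cobordism sees the signature
only modulo $2$, so it cannot tell whether the divisibility theorems hold for line
fields. To our knowledge, this question and the oriented version of Iberkleid's
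theorem have remained open.

We answer both. If an oriented $n$-manifold has $r\ge1$ independent line fields,
then its signature is even and its Pontryagin numbers containing a factor $p_j$
with $2j>n-r$ vanish. We show that at the prime $2$ nothing else restricts the
cobordism class (Theorem~\ref{main}). Here are three consequences.
\begin{itemize}
\item Every class of even signature contains a manifold with
$\lfloor n/2\rfloor$ independent line fields.
\item A class contains a manifold with $n$ independent line fields if and only if
it has finite order.
\item For $1\le r\le 4m-2$, the largest power of $2$ dividing the signatures of
all oriented $4m$-manifolds with $r$ independent line fields has exponent
\[
\max\left\{1,\ b(m)-\left\lfloor \frac{4m-r}{2}\right\rfloor\right\},
\]
where $b(m)$ is the number of ones in the binary expansion of $m$.
\end{itemize}
When $4\mid n$ and $n/2+10<r\le n-2$, we realize only an odd multiple of the given
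class. We do not decide whether this multiplier is needed. In Section~\ref{ex} we
show that this is the same question as for vector fields at odd primes.

The proof has two steps. First, we allow the splitting to be stable and to contain
very many line bundles; the problem then becomes homological. Second, we remove
the superfluous line bundles one at a time. The obstructions lie in the bordism of
manifolds whose stable tangent bundle is a sum of $N$ line bundles. The main point
is that this bordism theory is detected by mod $2$ homology through dimension $N$
(Theorem~\ref{van}). This gives explicit generators for the obstruction groups,
and the generators can be cancelled by projective bundles.

The Thom spectra that we use are those of Galatius, Madsen, Tillmann, and Weiss
\cite{GMTW}. They were applied to vector fields by B\"okstedt, Dupont, and Svane
\cite{BDS}. For vector fields the obstruction groups are built from the stable
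homotopy groups of spheres; for line fields Theorem~\ref{van} replaces these by
mod $2$ characteristic numbers.

\section{Line fields and bordism groups}

{\bf 1. Necessary conditions.}
Manifolds are smooth and closed, and cohomology has coefficients $\F$ unless
stated otherwise. We write $\Omega_n$ for the oriented cobordism group and put
$\sign=0$ if $4\nmid n$. The signature of an oriented manifold is congruent modulo
$2$ to its Euler characteristic. A class in $\Omega_n$ has finite order if and
only if its Pontryagin numbers vanish, and then its order is at most $2$
\cite{Th,Wa}. Since $\Omega_1=\Omega_2=\Omega_3=0$, we assume $n\ge4$.

Suppose that (\ref{split}) holds with $r\ge1$, and let $d=n-r$. Then $\chi(M)=0$,
so the signature is even. The rational Pontryagin classes of $M$ are those of $V$.
Hence the class of $M$ satisfies the condition
\begin{equation}
\text{all Pontryagin numbers with a factor $p_j$, $2j>d$, vanish.}\tag{$P_d$}
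\end{equation}

\noindent{\bf 2. Stable splittings.}
A {\em $(d,N)$-structure} on a manifold $Z$ consists of a bundle $V$ of rank $d$,
line bundles $L_1,\dots,L_N$, and a stable isomorphism between $TZ$ and
\[
W=V\oplus L_1\oplus\dots\oplus L_N .
\]
The rank $d+N$ need not equal $\dim Z$. Let $\NN_j(d,N;X)$ be the bordism group of
$j$-manifolds with such a structure and a map to a space $X$; we omit $X$ if it is
a point. Let $\Omega_j(d,N)$ be the corresponding group for oriented manifolds.
By the Pontryagin--Thom construction,
\[
\NN_j(d,N;X)=\pi_j(T_{d,N}\wedge X_+),\qquad \Omega_j(d,N)=\pi_j(T^+_{d,N}).
\]
Here $T_{d,N}$ is the Thom spectrum of $\R^{d+N}-W$ over
$BO(d)\times(\RP^\infty)^N$, and $T^+_{d,N}$ is the Thom spectrum over the double
cover $B_{d,N}$ that orients $W$. For $N\ge1$ one line bundle on this cover is
determined by the other summands, so that
\begin{equation}\label{base}
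B_{d,N}\simeq BO(d)\times(\RP^\infty)^{N-1}.
\end{equation}

Denote by $I_n(d,N)\subset\Omega_n$ the image of $\Omega_n(d,N)$. These subgroups
increase with $N$, since one can add a trivial line bundle.

If $E$ is a vector bundle and $\zeta$ a virtual bundle over $B$, there is a cofibre
sequence of Thom spectra $S(E)^\zeta\to B^\zeta\to B^{\zeta+E}$. On bordism groups
the second map takes the zero set of a transverse section of $E$. Applied to an
additional line bundle $L_0$, and to $V$, it gives exact sequences
\begin{gather}
\Omega_n(d,N)\longrightarrow\Omega_n(d,N+1)
\stackrel{\partial}{\longrightarrow}\NN_{n-1}(d,N),\label{seq1}\\
\NN_j(d-1,N)\longrightarrow\NN_j(d,N)\longrightarrow\NN_{j-d}(0,N;BO(d)),
\qquad d\ge1.\label{seq2}
\end{gather}
In (\ref{seq1}) we used (\ref{base}) to forget $L_0$ on the zero set.

\medskip
\noindent{\bf 3. Projective bundles.}
For a vector bundle $\eta$, let $\PP(\eta)$ be its projectivization and $\lambda$
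the tautological line bundle. The vertical tangent bundle satisfies
\begin{equation}\label{euler}
T_v\oplus\R\cong\eta\otimes\lambda .
\end{equation}
If $\eta=\eta_1\oplus\eta_2$, then $\eta_2\otimes\lambda$ has a canonical
transverse section with zero set $\PP(\eta_1)$. On this zero set (\ref{euler})
induces the same isomorphism for $\eta_1$. Conventions about the order of trivial
summands affect only the signs of bordism classes, which will not matter.

\medskip
\noindent{\bf 4. From stable splittings to line fields.}
The following adjustment by connected sums is standard (cf.\ \cite{Re}).

\begin{lemma}\label{destab}
Let $M$ be a connected oriented $n$-manifold, and let $TM$ be stably isomorphic to
a bundle $W$ of rank $n$. There is a connected oriented boundary $S$ such that
$T(M\#S)\cong c^*W$, where $c:M\#S\to M$ is the collapse.
\end{lemma}

\begin{proof}
The complement of a disc in $M$ has homotopy dimension at most $n-1$, and $O/O(n)$
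is $(n-1)$-connected. Over this complement the stable isomorphism therefore comes
from an isomorphism. Thus $TM$ is obtained from $W$ by regluing along the boundary
of the disc with an element of the kernel of $\pi_{n-1}SO(n)\to\pi_{n-1}SO$. This
kernel is generated by the clutching function $\tau$ of $TS^n$. We write
$TM\cong W\#k\tau$.

If $TS\cong\R^n\#l\tau$, then
\[
T(M\#S)\cong c^*W\#(k+l-1)\tau .
\]
Indeed, the neck contributes a universal element, which is $-\tau$ by the case
$S=S^n$. A torus has $l=0$ and lowers $k$ by one. For even $n$, the manifold
$S^2\times S^{n-2}$ has Euler characteristic $4$, hence $l=2$, and raises $k$ by
one. For odd $n$ we have $2\tau=0$. In both cases we can achieve $k\tau=0$.
\end{proof}

The space $B_{n-r,r}$ is connected, so each element of $\Omega_n(n-r,r)$ has a
connected representative. We obtain the following.

\begin{corollary}\label{reform}
A class in $\Omega_n$ contains a manifold with $r$ independent line fields if and
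only if it lies in $I_n(n-r,r)$. The manifold can be taken connected.
\end{corollary}

\section{Splittings with many line bundles}

\begin{proposition}\label{stable}
Let $\alpha\in\Omega_n$ satisfy $(P_d)$. Then $q\alpha\in I_n(d,N)$ for some odd
$q$ and some $N$. One can take $q=1$ if $\alpha$ has finite order or if
$n\le4\lfloor d/2\rfloor+20$.
\end{proposition}

\begin{proof}
Regard $MSO$ as the Thom spectrum of the negative of the universal bundle over
$BSO$. Fix $N>n$. Let $C$ be the cofibre of $T^+_{d,N}\to MSO$, and let
$\bar\alpha\in\pi_n(C)$ be the image of $\alpha$.

1) We claim that the Hurewicz image of $\bar\alpha$ in $H_n(C;\Z)$ is zero. By the
Thom isomorphism, we must lift the class $h\in H_n(BSO;\Z)$ defined by $\alpha$ to
$H_n(B_{d,N};\Z)$.

The monomials in $p_1,\dots,p_{\lfloor d/2\rfloor}$ form part of a basis of
$H^*(BSO(d);\Z)$ modulo torsion. By $(P_d)$, some class in $H_n(BSO(d);\Z)$ has
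the same Pontryagin numbers as $h$. The map $BSO(d)\to BSO$ factors through
$B_{d,N}$, so it remains to lift a torsion class. All torsion in $H_*(BSO;\Z)$ has
order $2$. Such a class is therefore the Bockstein of an element of
$H_{n+1}(BSO)$. This element lifts, because the map
\begin{equation}\label{inj}
H^*(BSO)\longrightarrow H^*(B_{0,N})=\F[x_1,\dots,x_N]/(x_1+\dots+x_N)
\end{equation}
is injective through degree $N$ and factors through $H^*(B_{d,N})$. The claim
follows.

2) By Corollary~\ref{kill} in the Appendix, there is a smash power
$Y=(T^+_{0,K})^{\wedge m}$ such that $q\bar\alpha$ maps to zero in
$\pi_n(C\wedge Y)$ for some odd $q$. Thus the image of $q\alpha$ in
$\pi_n(MSO\wedge Y)$ lifts to $\pi_n(T^+_{d,N}\wedge Y)$. Whitney sum gives
compatible maps
\[
T^+_{d,N}\wedge Y\longrightarrow T^+_{d,N+Km},\qquad MSO\wedge Y\longrightarrow MSO,
\]
and the second is a retraction. Hence $q\alpha\in I_n(d,N+Km)$.

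3) If $\alpha$ has finite order, then $q\alpha=\alpha$. Otherwise $4\mid n$. By
(\ref{base}),
\[
H^*(B_{d,N};\Z[1/2])=\Z[1/2][p_1,\dots,p_{\lfloor d/2\rfloor}].
\]
So $H_*(C;\Z[1/2])$ is free, and is concentrated in degrees that are divisible by
$4$ and at least $4\lfloor d/2\rfloor+4$. The stable stems of dimensions $4$, $8$,
$12$, and $16$ have no odd torsion \cite{To}. If $n\le4\lfloor d/2\rfloor+20$, the
Atiyah--Hirzebruch spectral sequence shows that the Hurewicz map is injective on
$\pi_n(C)[1/2]$. By the first step, $2^k\alpha\in I_n(d,N)$ for some $k$. Together
with the second step, this gives $\alpha\in I_n(d,N+Km)$.
\end{proof}

It remains to lower $N$ to $n-d$. By (\ref{seq1}) and (\ref{seq2}), this requires
the groups $\NN_j(0,N;BO(d))$ for $j<N$. We turn to them next.

\section{Sums of $N$ line bundles in dimensions up to $N$}

{\bf 1. The vanishing theorem.}
Let $A$ be the mod $2$ Steenrod algebra. The $A$-module $\M_N=H^*(T_{0,N})$ is
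\[
\M_N=U\cdot\F[x_1,\dots,x_N],\qquad \Sq U=U\prod_{i=1}^N(1+x_i)^{-1},
\]
where $x_i=w_1(L_i)$ and $\deg U=0$. Thus $\M_N=\M_1^{\otimes N}$ and $\M_0=\F$.
We write $\Ext^{s,t}(\M)$ for $\Ext_A^{s,t}(\M,\F)$.

\begin{theorem}\label{van}
For $N\ge1$ one has
\begin{equation}\label{vanish}
\Ext^{s,t}(\M_N)=0\qquad\text{if } s\ge1 \text{ and } t-s\le N .
\end{equation}
\end{theorem}

The proof is by induction on $t$ and uses two lemmas. Below, $X$ denotes a
nonnegatively graded $A$-module of finite type. Filtering $X$ by degree, we see
that if $\Ext^{s,t'}(\M)=0$ for all $t'\le t$, then $\Ext^{s,t}(X\otimes\M)=0$.

An element of $\Ext^{0,j}(\M)$ is an $A$-linear map $\M\to\Sigma^j\F$. We call it a
{\em functional of degree $j$}. Setting $x_i=0$ defines an $A$-linear map
$\M_N\to\M_{N-1}$. A functional on $X\otimes\M_N$ is {\em degenerate} if it factors
through one of these $N$ maps.

\begin{lemma}\label{cube}
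Let $j\le N-1$, and suppose that Theorem~\ref{van} holds for $t\le j$. The quotient
of $\Ext^{0,j}(X\otimes\M_N)$ by the span of the degenerate functionals is zero if
$N=1$, and embeds in $\Ext^{N-1,j}(X)$ if $N\ge2$.
\end{lemma}

\begin{proof}
Take the $N$-th tensor power of the two-term complex $\M_1\to\F$, and tensor it
with $X$. (Complexes of this kind are familiar from the homology of FI-modules
\cite{CE}.) We obtain
\[
C^0\longrightarrow C^1\longrightarrow\dots\longrightarrow C^N=X\longrightarrow0,
\]
where $C^i$ is a sum of copies of $X\otimes\M_{N-i}$. This complex is exact except
at $C^0$. The kernel there is $X\otimes x_1\cdots x_N\M_N$, which lies in degrees
at least $N$.

Let $Z^i\subset C^i$ be the image of $C^{i-1}$. Since $j<N$, we have
$\Ext^{0,j}(C^0)=\Ext^{0,j}(Z^1)$. The quotient in question is the cokernel of
$\Ext^{0,j}(C^1)\to\Ext^{0,j}(Z^1)$. For $N=1$ it is zero. For $N\ge2$ we use the
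short exact sequences
\[
0\longrightarrow Z^i\longrightarrow C^i\longrightarrow Z^{i+1}\longrightarrow0,
\qquad 1\le i\le N-1 .
\]
The first embeds the cokernel in $\Ext^{1,j}(Z^2)$. For $2\le i\le N-1$ we have
$j-(i-1)\le N-i$, so $\Ext^{i-1,j}(C^i)=0$ by hypothesis. Hence
$\Ext^{i-1,j}(Z^i)$ embeds in $\Ext^{i,j}(Z^{i+1})$. Finally, $Z^N=X$.
\end{proof}

\noindent{\bf 2. Three module maps.}
Put $P=H^*(\RP^\infty)=\F[x]$.

\begin{lemma}\label{maps}
There are $A$-linear maps
\[
\rho:\M_2\to\Sigma P,\qquad \rho':\M_3\to\Sigma^2P,\qquad
\theta:\M_2\to\Sigma(\M_1/x_1^2\M_1)
\]
such that, for all polynomials $f$ and $h$,
\begin{align*}
\rho\bigl(Ux_1f(x_1,x_2)\bigr)&=f(x,0),\\
\rho'\bigl(Ux_0f(x_1,x_2)\bigr)&=\rho\bigl(Uf(x_1,x_2)\bigr),\\
\theta\bigl(Ux_0h(x_1)\bigr)&=Uh(x_1).
\end{align*}
In the last two formulas the variables are numbered from $0$.
\end{lemma}

\begin{proof}
For a bundle with closed smooth fibres, integration over the fibre satisfies the
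Wu formula $\Sq\pi_!(f)=\pi_!\bigl(w(T_v)^{-1}\Sq f\bigr)$. By (\ref{euler}), the
projectivization of a sum of $k+1$ line bundles $\ell_i$ over $\RP^\infty$ therefore
defines an $A$-linear map
\[
\M_{k+1}\longrightarrow\Sigma^kP,\qquad Uf\longmapsto\pi_!(f),\qquad
x_i=w_1(\ell_i\otimes\lambda).
\]
Let $\ell$ be the universal line bundle. Take $(\ell_1,\ell_2)=(\ell,\R)$ to define
$\rho$, and $(\ell_0,\ell_1,\ell_2)=(\R,\ell,\R)$ to define $\rho'$. The first two
formulas hold because $x_i$ is dual to the projective subbundle obtained by omitting
$\ell_i$.

The module $\M_1/x_1^2\M_1$ is the cohomology of the mod $2$ Moore spectrum. It has
the basis $U$, $Ux_1=\Sq^1U$. Define
\[
\theta(Ux_0)=\theta(Ux_1)=U,\qquad \theta(Ux_0^2)=\theta(Ux_0x_1)=Ux_1,
\]
and let $\theta$ vanish on the other monomials. Its $A$-linearity follows from the
following identities in $\M_2$:
\begin{gather*}
\Sq^1U=U(x_0+x_1),\qquad \Sq^2U=U(x_0^2+x_0x_1+x_1^2),\\
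\Sq^1(Ux_0)=\Sq^1(Ux_1)=Ux_0x_1 .\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{van}]
The assertion is trivial for $t\le0$. Assume it in all smaller internal degrees.
Consider the exact sequence
\[
0\longrightarrow\Sigma P\otimes\M_N\longrightarrow\M_{N+1}
\longrightarrow\M_N\longrightarrow0,
\]
whose first map sends $x^a\otimes Uf$ to $Ux_0^{a+1}f$. We shall show that
\begin{equation}\label{stab}
\Ext^{s,t}(\M_N)\longrightarrow\Ext^{s,t}(\M_{N+1})
\end{equation}
is injective whenever $s,N\ge1$ and $t-s\le N$. This suffices, since for large $N$
these groups vanish by Lemma~\ref{free} in the Appendix.

The kernel of (\ref{stab}) is the image of $\Ext^{s-1,t-1}(P\otimes\M_N)$. For
$s\ge2$ this group is zero by induction. For $s=1$ we must prove that every
functional of degree $j=t-1\le N$ on $P\otimes\M_N$ extends to $\M_{N+1}$.

1) Degenerate functionals extend. Indeed, if a functional is obtained from a
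functional $w$ on $P\otimes\M_{N-1}$ by setting $x_i=0$, then
$w\circ(\rho\otimes1)$ is an extension, where $\rho$ acts on the pair of variables
$(x_0,x_i)$.

2) Write $P=\F\oplus P^+$, where $P^+=xP$. Every functional of degree $j\le N$ on
$P^+\otimes\M_N$ is a sum of degenerate ones, and hence extends. To see this, apply
Lemma~\ref{cube} to $X=\Sigma^{-1}P^+$ in degree $j-1$. For $N\ge2$ the group
$\Ext^{N-1,j-1}(X)$ vanishes for degree reasons if $j<N$. If $j=N$, it is generated
by $h_0^{N-1}$ times the bottom class, and this is zero because $\Sq^1x\ne0$.

3) It remains to consider the summand $\F\otimes\M_N$. In view of the second step,
it is enough to do the following. Given a functional $z$ of degree $j$ on $\M_N$,
find a functional $\tilde z$ on $\M_{N+1}$ such that
\begin{equation}\label{lift}
\tilde z(Ux_0f)=z(Uf)\qquad\text{for all } f\in\F[x_1,\dots,x_N].
\end{equation}

Restrict $z$ to the submodule $x_1^2\M_N\cong\Sigma P^+\otimes\M_{N-1}$. We get a
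functional of degree $j-1\le N-1$ on $P^+\otimes\M_{N-1}$. It is zero if $N=1$. If
$N\ge2$, the second step shows that it is a sum of degenerate functionals. Extend
these to $\M_N$ as in the first step and subtract them from $z$. This gives
\[
z=z'+\sum_{i=2}^Nw_i\circ(\rho\otimes1),
\]
where $\rho$ acts on $(x_1,x_i)$ in the $i$-th term, and $z'$ is a functional on
$(\M_1/x_1^2\M_1)\otimes\M_{N-1}$. Now put
\[
\tilde z=z'\circ(\theta\otimes1)+\sum_{i=2}^Nw_i\circ(\rho'\otimes1),
\]
where $\theta$ acts on $(x_0,x_1)$ and $\rho'$ on $(x_0,x_1,x_i)$. By
Lemma~\ref{maps}, this functional satisfies (\ref{lift}).
\end{proof}

\noindent{\bf 3. Generators of the bordism groups.}
A bordism class in $\NN_j(0,N;B)$ is called {\em degenerate} if it comes from
$\NN_j(0,N-1;B)$ by inserting a trivial line bundle in one of the $N$ places.

\begin{corollary}\label{gen}
Let $B$ be a connected CW complex of finite type, and let $0\le j\le N-1$. Then
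$\NN_j(0,N;B)$ is an $\F$-vector space. It is spanned by the degenerate classes
and, if $j=N-1$, by one further class. For the latter one can take $\RP^{N-1}$ with
$L_1=\dots=L_N=\lambda$ and with any chosen map to $B$.
\end{corollary}

\begin{proof}
Put $X=H^*(B)$. The spectrum $T_{0,1}$ is contractible after inverting $2$, so the
groups $\NN_i(0,K;B)$ are finite $2$-groups for $K\ge1$. By Theorem~\ref{van} and
the Adams spectral sequence, characteristic numbers give isomorphisms
\[
\NN_i(0,K;B)\cong\Ext^{0,i}(X\otimes\M_K),\qquad K\ge1,\ i\le K .
\]
This settles the case $N=1$. For $N\ge2$ we take $K=N$ and $K=N-1$, and see that
degenerate classes correspond to degenerate functionals.

By Lemma~\ref{cube}, the quotient by their span embeds in $\Ext^{N-1,j}(X)$. This
group is zero for $j<N-1$ and has order at most $2$ for $j=N-1$. In the latter case
consider the characteristic number $x_2\cdots x_N$. It is nonzero on $\RP^{N-1}$.
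It vanishes on all degenerate classes: this is clear if the inserted bundle is one
of $L_2,\dots,L_N$, and if it is $L_1$ we use the identity
$Ux_2\cdots x_N=\Sq^1(Ux_3\cdots x_N)$ in $\M_{N-1}$.
\end{proof}

\section{The cobordism classes with $r$ line fields}

We can now remove a line bundle.

\begin{proposition}\label{remove}
Let $d$ be even, $N\ge1$, and $d+N\ge n$. If $\alpha\in I_n(d,N+1)$ has even
signature, then $\alpha-\alpha'\in I_n(d,N)$ for some class $\alpha'$ of finite
order. For $d=0$ one can take $\alpha'=0$.
\end{proposition}

\begin{proof}
The obstruction group $\NN_{n-1}(d,N)$ in (\ref{seq1}) is generated by manifolds of
three types.
\begin{itemize}
\item[(a)] Manifolds $Z$ with $V=V'\oplus\R$. These occur only for $d>0$.
\item[(b)] Bundles $\PP(\xi\oplus\R)\to Z_0$, where $Z_0$ has a $(0,N-1)$-structure
and $\xi$ has rank $d$. Here $V=\xi\otimes\lambda$, one of the $L_i$ is $\lambda$,
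and the others come from $Z_0$.
\item[(c)] If $n=d+N$, the manifold $\RP^{n-1}$ with $V=\lambda^{\oplus d}$ and all
$L_i=\lambda$.
\end{itemize}
Moreover, twice the class (c) is of type (a), or is zero if $d=0$. For $d=0$ all
this is Corollary~\ref{gen}. For $d>0$ it follows from (\ref{seq2}). Indeed,
$n-1-d\le N-1$, and the zero sets of $V$ in (b) and (c) are the generators of
$\NN_{n-1-d}(0,N;BO(d))$ given by Corollary~\ref{gen}.

We lift the generators along $\partial$. In case (a) let $\delta=\det TZ$, and take
\[
\PP(\R\oplus\delta)\longrightarrow Z,\qquad V=V'\oplus\lambda,\quad
L_0=\delta\otimes\lambda .
\]
In case (b) let $\delta=\det(TZ_0\oplus\xi)$, and take
\[
\PP(\xi\oplus\R\oplus\delta)\longrightarrow Z_0,\qquad V=\xi\otimes\lambda,\quad
L_i=\lambda,\quad L_0=\delta\otimes\lambda .
\]
The remaining line bundles are pulled back. By (\ref{euler}) we obtain
$(d,N+1)$-structures, and the zero set of $L_0$ is the given generator.

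Each of these manifolds has the form $\PP(\eta)$, where $\eta$ has even rank and
$w_1(\eta)$ equals $w_1$ of the base. Hence it is orientable. Its double cover
$S(\eta)$ bounds the orientable disc bundle, so its Pontryagin numbers vanish and
its class has finite order. If $d=0$, then $\PP(\eta)$ is itself the boundary of an
orientable $2$-disc bundle. If $n$ is odd, the generator (c) lifts to $\RP^n$, which
is also an oriented boundary.

Let $\beta\in\Omega_n(d,N+1)$ represent $\alpha$. Subtracting these lifts changes
$\alpha$ by a class $\alpha'$ as in the statement and preserves the signature. So
we may assume that either $\partial\beta=0$, in which case we are done by
(\ref{seq1}), or $n=d+N$ is even and $\partial\beta$ is the class (c).

The second case is impossible. Let $M$ represent $\beta$, and put
\[
W=V\oplus L_1\oplus\dots\oplus L_N,\qquad y=w_d(V)\,x_2\cdots x_N\in H^{n-1}(M).
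\]
The class $y$ is the top Stiefel--Whitney class of $V\oplus L_2\oplus\dots\oplus L_N$.
Since $M$ is orientable,
\[
0=\Sq^1y=\bigl(w_1(V)+x_2+\dots+x_N\bigr)y=(x_0+x_1)y .
\]
It follows that
\[
w_n(M)=x_1y+x_0w_{n-1}(W)=x_0\bigl(y+w_{n-1}(W)\bigr).
\]
Thus $\chi(M)$ is congruent modulo $2$ to the value of $y+w_{n-1}(W)$ on
$\partial\beta$. On the class (c) this value is $1+n$, which is odd. This
contradicts the evenness of the signature.
\end{proof}

\begin{theorem}\label{main}
Let $\alpha\in\Omega_n$ and $1\le r\le n$. Some odd multiple of $\alpha$ contains a
manifold with $r$ independent line fields if and only if $\sign\alpha$ is even and
all Pontryagin numbers of $\alpha$ with a factor $p_j$, $2j>n-r$, vanish.

If $r\le n/2+10$, or $r\ge n-1$, or $4\nmid n$, then under these conditions $\alpha$
itself contains such a manifold. The manifold can always be taken connected.
\end{theorem}

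\begin{proof}
Necessity was shown in Section~1.

Suppose first that $\alpha$ has finite order. By Proposition~\ref{stable} it lies in
$I_n(0,N)$ for some $N\ge n$. Repeated use of Proposition~\ref{remove} gives
$\alpha\in I_n(0,n)$. Combining $n-r$ of the line bundles into one summand, we see
that $I_n(n-r,r)$ contains all classes of finite order.

In the general case put $d=n-r$. If $d$ is odd, replace $r$ by $r+1$; this changes
neither the condition $(P_d)$ nor $\lfloor d/2\rfloor$. So let $d$ be even. By
Proposition~\ref{stable}, $q\alpha\in I_n(d,N)$ for some odd $q$ and some $N\ge r$.
By repeated use of Proposition~\ref{remove}, $q\alpha$ differs from an element of
$I_n(d,r)$ by a class of finite order. Hence $q\alpha\in I_n(d,r)$, and
Corollary~\ref{reform} applies.

It remains to see when $q=1$. If $r\ge n-1$ or $4\nmid n$, then $\alpha$ has finite
order. If $4\mid n$ and $r\le n/2+10$, then $n\le4\lfloor d/2\rfloor+20$. In both
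cases Proposition~\ref{stable} gives $q=1$.
\end{proof}

For $r=n$ we obtain the oriented counterpart of Iberkleid's theorem. For $r\le n/2$
the condition on Pontryagin numbers is empty.

\begin{corollary}\label{cor}
A class in $\Omega_n$ contains a manifold whose tangent bundle is a sum of line
bundles if and only if it has finite order. For $1\le r\le n/2$, it contains a
manifold with $r$ independent line fields if and only if its signature is even.
\end{corollary}

\section{Examples and remarks}\label{ex}

{\bf 1. Span and projective span.}
By Corollary~\ref{cor}, the class $2[\CP^{2m}]$ contains a connected manifold with
$2m$ independent line fields. It has no more, since its Pontryagin number $p_m$ is
nonzero. Its signature is $2$, so it does not have two independent vector fields
\cite{At}. Thus its projective span is $2m$ and its span is $1$.

\medskip
\noindent{\bf 2. Divisibility of the signature.}
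An oriented $4m$-manifold with $4m-1$ independent line fields has signature zero.
For smaller numbers of fields the answer is as follows.

\begin{theorem}
Let $1\le r\le4m-2$ and $k=\lfloor(4m-r)/2\rfloor$. The largest power of $2$ that
divides the signature of every oriented $4m$-manifold with $r$ independent line
fields is
\[
2^{\max\{1,\ b(m)-k\}},
\]
where $b(m)$ is the number of ones in the binary expansion of $m$. For $r\le2m$
every even integer occurs as a signature.
\end{theorem}

\begin{proof}
The last assertion follows from Corollary~\ref{cor}. For the first, recall that the
systems of Pontryagin numbers of oriented manifolds form a subgroup of odd index in
the group of all integer systems. Indeed, the matrix of $s$-numbers of products of
the spaces $\CP^{2i}$ is triangular with odd diagonal entries \cite{MiS}.

Consequently the signatures of the classes satisfying $(P_{4m-r})$ generate the same
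ideal of $\Z_{(2)}$ as the coefficients of the Hirzebruch polynomial of weight $m$
in which $p_j=0$ for $j>k$. If the $p_j$ are written as elementary symmetric
functions of $z_1,\dots,z_k$, this polynomial is the part of degree $m$ of
\[
\prod_{i=1}^k\frac{\sqrt{z_i}}{\tanh\sqrt{z_i}}
=\prod_{i=1}^k\sum_{a\ge0}c_az_i^a,\qquad c_a=\frac{2^{2a}B_{2a}}{(2a)!}.
\]
We may compute the ideal in the basis of monomial symmetric functions. The
coefficients are then the products $c_{a_1}\cdots c_{a_l}$ with $a_i\ge1$,
$a_1+\dots+a_l=m$, and $l\le k$.

For $a\ge1$ the Bernoulli number $B_{2a}$ has $2$-adic valuation $-1$, and $(2a)!$
has valuation $2a-b(a)$. So the product has valuation
\[
\sum_{i=1}^l\bigl(b(a_i)-1\bigr)\ge\max\{0,\ b(m)-k\}.
\]
Equality is attained by distributing the binary digits of $m$ among
$\min\{k,b(m)\}$ parts. By Theorem~\ref{main}, up to odd multiples the only further
restriction is that the signature be even.
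\end{proof}

\noindent{\bf 3. Plane fields and foliations.}
Sums of line fields and their complements are plane fields. By Corollary~\ref{cor},
every class of even signature therefore contains a manifold that has plane fields of
all dimensions.

Thurston proved that a plane field is homotopic to a smooth foliation if its normal
bundle is that of a smooth Haefliger structure \cite{T1,T2}. A sum of line bundles
is flat and so has this property. Hence every class of even signature contains a
manifold with foliations of all codimensions up to $n/2$, and every class of finite
order contains a manifold with foliations of all codimensions.

\medskip
\noindent{\bf 4. The odd multiplier.}
Let $4\mid n$, let $r\ge2$ be even, and put $d=n-r$. Then $\alpha\in\Omega_n$
contains a manifold with $r$ independent line fields if and only if its signature is
even and some class $2^k\alpha$ contains a manifold with $r-1$ independent vector
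fields.

Indeed, the maps
\[
BSO(d+1)\longleftarrow B_{d,1}\longrightarrow B_{d,r}
\]
respect the stable oriented bundles and are isomorphisms in homology with
coefficients $\Z[1/2]$. So the associated bordism groups have the same image in
$\Omega_n[1/2]$. By Lemma~\ref{destab}, the first of them describes $r-1$ vector
fields. This proves necessity. Conversely, the hypothesis implies $(P_d)$ and puts
$2^l\alpha$ in $I_n(d,r)$ for some $l$, while Theorem~\ref{main} puts an odd multiple
of $\alpha$ there. For odd $r$ the same argument, with the map $BSO(d)\to B_{d,r}$,
gives the criterion with $r$ vector fields. Thus the part left open in
Theorem~\ref{main} belongs to the vector field problem at odd primes.

\appendix
\section*{Appendix. Thom modules with many factors}

We prove here the two facts about large $N$ that were used above. They rest on the
theorems of Thom \cite{Th} and Wall \cite{Wa}: the Thom class generates a copy of $A$
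in $H^*(MO)$ and a copy of $A/A\Sq^1$ in $H^*(MSO)$.

\begin{lemma}\label{free}
Fix $c\ge0$. For all large $N$ the module $\M_N$ is free through degree $c$. For
large $K$ and $m$, the module $H^*(T^+_{0,K})^{\otimes m}$ is isomorphic through
degree $c$ to the sum of $A/A\Sq^1$ and a free module on generators of positive
degree.
\end{lemma}

\begin{proof}
Let $K\ge c+3$ and $m>c$. Let $\M$ be $\M_K$ in the first case and $H^*(T^+_{0,K})$
in the second. Put $R=AU\subset\M$ and $Q=\M/R$. The map (\ref{inj}) and its
unoriented analogue show that $R$ agrees through degree $c+3$ with $A$ in the first
case and with $A/A\Sq^1$ in the second.

The module $\M^{\otimes m}$ has an increasing filtration with successive quotients
\[
R\otimes X_i,\qquad X_i=Q^{\otimes i}\otimes\M^{\otimes(m-i-1)},\qquad 0\le i<m,
\]
followed by $Q^{\otimes m}$. The last vanishes through degree $c$.

In the first case the other quotients are free through degree $c$, because
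$A\otimes X$ is free for every $X$. So $\M_{Km}$ is free through degree $c$, and so
is $\M_N=\M_{Km}\otimes\M_{N-Km}$ for $N\ge Km$.

In the second case let $E$ be the exterior algebra on $\Sq^1$. Then
$(A/A\Sq^1)\otimes X\cong A\otimes_EX$. This is the sum of a free module and of one
shifted copy of $A/A\Sq^1$ for each basis element of the $\Sq^1$-homology of $X$.
Both $A/A\Sq^1$ and $\M$ have one-dimensional $\Sq^1$-homology, in degree $0$. For
$\M$ this holds because $\Sq^1U=0$ and $H^*(B_{0,K})$ is a polynomial ring on classes
of degree one. Hence $Q$, and each $X_i$ with $i\ge1$, has no $\Sq^1$-homology
through degree $c$. Through this degree, the submodule $R\otimes X_0$ has the
required form and the later quotients are free, so the filtration splits.
\end{proof}

\begin{corollary}\label{kill}
Fix $n$, and let $Y=(T^+_{0,K})^{\wedge m}$ with $K$ and $m$ large. Let $C$ be a
connective spectrum. If $a\in\pi_n(C)$ has zero Hurewicz image in $H_n(C;\Z)$, then
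the image of $a$ in $\pi_n(C\wedge Y)$ under the inclusion of the bottom cell of $Y$
has odd order.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{free} with $c=n+2$. The Thom class and the free generators define a
map
\[
Y\longrightarrow H\Z\vee\bigvee_i\Sigma^{n_i}H\F,\qquad n_i>0,
\]
which is an isomorphism in mod $2$ cohomology through degree $n+2$. After
localization at $2$ it is therefore an isomorphism on homotopy groups through
degree $n+1$. The bottom cell of $Y$ maps to the unit of $H\Z$. Thus
$\pi_n(C)_{(2)}\to\pi_n(C\wedge Y)_{(2)}$ factors through the Hurewicz map to
$H_n(C;\Z_{(2)})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At} M.~F.~Atiyah, {\em Vector Fields on Manifolds}, Arbeitsgemeinschaft
f\"ur Forschung des Landes Nordrhein-Westfalen, Heft 200, Westdeutscher Verlag, 1970.

\bibitem{AD} M.~F.~Atiyah and J.~L.~Dupont, Vector fields with finite singularities,
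{\em Acta Math.} {\bf 128} (1972), 1--40.

\bibitem{BDS} M.~B\"okstedt, J.~L.~Dupont, and A.~M.~Svane, Cobordism obstruction to
independent vector fields, {\em Q. J. Math.} {\bf 66} (2015).

\bibitem{CE} T.~Church and J.~S.~Ellenberg, Homology of FI-modules,
{\em Geom. Topol.} {\bf 21} (2017), 2373--2418.

\bibitem{GMTW} S.~Galatius, I.~Madsen, U.~Tillmann, and M.~Weiss, The homotopy type
of the cobordism category, {\em Acta Math.} {\bf 202} (2009), 195--239.

\bibitem{GS} M.~Grant and B.~Schutte, Projective span of Wall manifolds,
arXiv:2311.14107.

\bibitem{Ib} W.~Iberkleid, Splitting the tangent bundle,
{\em Trans. Amer. Math. Soc.} {\bf 191} (1974), 53--59.

\bibitem{MS} W.~S.~Massey and R.~H.~Szczarba, Line element fields on manifolds,
{\em Trans. Amer. Math. Soc.} {\bf 104} (1962), 450--456.

\bibitem{May} K.~H.~Mayer, Elliptische Differentialoperatoren und
Ganzzahligkeitss\"atze f\"ur charakteristische Zahlen, {\em Topology} {\bf 4} (1965),
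295--313.

\bibitem{MiS} J.~W.~Milnor and J.~D.~Stasheff, {\em Characteristic Classes},
Princeton University Press, 1974.

\bibitem{Re} B.~L.~Reinhart, Cobordism and the Euler number, {\em Topology} {\bf 2}
(1963), 173--177.

\bibitem{St} R.~E.~Stong, Subbundles of the tangent bundle,
{\em Trans. Amer. Math. Soc.} {\bf 200} (1974), 185--197.

\bibitem{Th} R.~Thom, Quelques propri\'et\'es globales des vari\'et\'es
diff\'erentiables, {\em Comment. Math. Helv.} {\bf 28} (1954), 17--86.

\bibitem{T1} W.~Thurston, The theory of foliations of codimension greater than one,
{\em Comment. Math. Helv.} {\bf 49} (1974), 214--231.

\bibitem{T2} W.~Thurston, Existence of codimension-one foliations,
{\em Ann. of Math.} {\bf 104} (1976), 249--268.

\bibitem{To} H.~Toda, {\em Composition Methods in Homotopy Groups of Spheres},
Princeton University Press, 1962.

\bibitem{Wa} C.~T.~C.~Wall, Determination of the cobordism ring,
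{\em Ann. of Math.} {\bf 72} (1960), 292--311.

\end{thebibliography}

\end{document}
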